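\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\title[Homeomorphisms of the pseudo-arc in three-space]{Homeomorphisms of the Pseudo-arc and Homogeneous Embeddings in Three-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54F15, 57N35; Secondary 54C20, 54C25}

\begin{document}

\begin{abstract}
By a theorem of Klee, a homeomorphism between compact subsets of the plane extends to a homeomorphism of $\R^4$. Mason showed that $\R^3$ suffices for locally connected continua.

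We prove that $\R^3$ also suffices for pseudo-arcs and pseudo-circles, however they lie in the plane. We further show that every chainable continuum, and every circle-like plane continuum, can be placed in the plane so that all of its homeomorphisms extend to $\R^3$. It follows that every homogeneous plane continuum embeds homogeneously in $\R^3$. For the pseudo-arc and the circle of pseudo-arcs this dimension is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

The pseudo-arc is the best known example of a plane continuum that is homogeneous without being a manifold. Here a \textit{continuum} is a compact connected metric space, and it is \textit{homogeneous} if its homeomorphisms act transitively on it. An \textit{$\eps$-map} is a continuous map whose fibres have diameter less than $\eps$. A continuum is \textit{chainable} if for every $\eps>0$ it has an $\eps$-map into $[0,1]$, and \textit{circle-like} if for every $\eps>0$ it has an $\eps$-map onto the circle $\T=\R/\Z$. It is \textit{hereditarily indecomposable} if any two subcontinua are nested or disjoint.

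The \textit{pseudo-arc} is the only nondegenerate chainable, hereditarily indecomposable continuum, and it is homogeneous \cite{Bing48,Bing51a}. The \textit{pseudo-circle} \cite{Bing51a} is circle-like, hereditarily indecomposable and separates the plane. Hoehn and Oversteegen \cite{HO} proved that there are exactly three nondegenerate homogeneous plane continua: the circle, the pseudo-arc, and the \textit{circle of pseudo-arcs}, a circle-like continuum constructed by Bing and Jones \cite{BJ}.

The homogeneity of the last two examples cannot be seen in the plane. A set $X\subset\R^n$ is \textit{homogeneously embedded} if for all $x,y\in X$ some homeomorphism of $\R^n$ maps $X$ onto itself and $x$ to $y$. A plane pseudo-arc never has this property, because some of its points are accessible from the complement and others are not \cite{Maz}. Moreover, the pseudo-arc has uncountably many inequivalent embeddings in the plane \cite{Lewis81}. See \cite{Brechner,Lewis99} for background and \cite{ABC} for the embeddings of other chainable continua.

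Such differences disappear when there is more room. We identify $\R^2$ with $\R^2\times\{0\}\subset\R^n$.

\begin{theorem}[Klee \cite{Klee}, Mason \cite{Mason}]\label{known}
Let $X\subset\R^2$ be compact and let $h:X\to\R^2$ be an embedding. Then $h$ extends to a homeomorphism of $\R^4$. If $X$ is a locally connected continuum, then $h$ extends to a homeomorphism of $\R^3$.
\end{theorem}

\begin{remark}
Klee's proof moves $X$ onto the graph of $h$ in $\R^2\times\R^2$ and from there onto $h(X)$. It uses two spare coordinates. Mason's theorem needs only one, but it does not apply to the pseudo-arc, which contains no arcs at all.
\end{remark}

Thus the least dimension in which the pseudo-arc embeds homogeneously is $3$ or $4$, and the same holds for the circle of pseudo-arcs. To our knowledge it had not been decided which. The main purpose of this paper is to decide it. We first show that the conclusion of Mason's theorem holds for the pseudo-arc.

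\begin{theorem}\label{main}
Let $X\subset\R^2$ be a pseudo-arc or a pseudo-circle. Then every embedding $h:X\to\R^2$ extends to a homeomorphism of $\R^3$.
\end{theorem}

In particular all plane pseudo-arcs are ambiently equivalent in $\R^3$, and each of them is homogeneously embedded there.

For other chainable continua the extension problem has mostly been studied for one homeomorphism at a time. For example, Misiurewicz \cite{Mis} and Barge and Martin \cite{BM} realize the shift on the inverse limit of an interval map as the restriction of an ambient homeomorphism, using an embedding built from that map. We obtain one embedding that works for all homeomorphisms.

\begin{theorem}\label{all}
Let $X$ be a compact metric space whose components are chainable, or a circle-like plane continuum. Then there is an embedding $f:X\to\R^2$ such that every homeomorphism of $f(X)$ extends to a homeomorphism of $\R^3$.
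\end{theorem}

This solves the homogeneous embedding problem for plane continua.

\begin{theorem}\label{homog}
Every homogeneous plane continuum can be homogeneously embedded in $\R^3$. The pseudo-arc and the circle of pseudo-arcs cannot be homogeneously embedded in a Euclidean space of smaller dimension.
\end{theorem}

We do not decide whether Mason's theorem holds for all compact subsets of the plane. As far as we know that question remains open.

The paper is organized as follows. In Section~\ref{prelim} we introduce approximable embeddings, reduce the theorems above to three statements about them, and collect some lemmas. Section~\ref{tubes} contains the main construction, which shows that approximable embeddings are equivalent in $\R^3$. In Section~\ref{folds} we show that all plane embeddings of the pseudo-arc and the pseudo-circle are approximable. Section~\ref{exist} constructs approximable embeddings of the remaining spaces.

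\section{Main idea and preliminaries}\label{prelim}

Throughout, $X$ is a compact metric space, $\Lambda$ is either $[0,1]$ or $\T$, and $d$ is the usual metric on $\Lambda$. Inequalities between maps are meant to hold at every point.

\begin{definition}[Approximable embeddings]
An embedding $f:X\to\R^2$ is \textit{$\Lambda$-approximable} if for every $\eps>0$ there are a continuous map $c:X\to\Lambda$ and an embedding $\alpha:\Lambda\to\R^2$ with
\[|\alpha\circ c-f|<\eps.\]
When $\Lambda=\T$ we also require $f(X)$ to be a continuum that separates the plane.
\end{definition}

We may always take $\alpha$ smooth, since arcs and simple closed curves in the plane are uniform limits of smoothly embedded ones. If $\eps$ is small then the fibres of $c$ are small. Note that $f\circ h$ is approximable whenever $f$ is approximable and $h$ is a homeomorphism of $X$.

\begin{theorem}\label{key}
If $f,g:X\to\R^2$ are $\Lambda$-approximable embeddings, then there is a homeomorphism $H$ of $\R^3$ with $H\circ f=g$.
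\end{theorem}

The proof uses Klee's idea of passing to a graph, with only one spare coordinate. The graph of $c$ over $f(X)$ lies in a thin tube around the curve $t\mapsto(\alpha(t),t)$. Pulling this tube back gives a neighbourhood of $f(X)$ in $\R^3$ that is sliced into small discs. Such a neighbourhood exists even when $f(X)$ has no comparable neighbourhood in the plane. A finer tube sits in a coarser one as a graph over an embedded plane curve, and any two such curves are isotopic. This lets us match the tubes for $f$ with the tubes for $g$, one after another, while hardly changing the slices.

We need two sources of approximable embeddings.

\begin{theorem}\label{automatic}
Every embedding of the pseudo-arc in the plane is $[0,1]$-approximable, and every embedding of the pseudo-circle in the plane is $\T$-approximable.
\end{theorem}

\begin{theorem}\label{existence}
Every space $X$ as in Theorem~\ref{all} has an approximable embedding in the plane.
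\end{theorem}

These three theorems give the results of the introduction.

\begin{proof}[Proof of Theorems \ref{main}, \ref{all} and \ref{homog}]
For Theorem~\ref{main}, apply Theorem~\ref{key} to $h$ and the inclusion of $X$. Both are approximable by Theorem~\ref{automatic}. For Theorem~\ref{all}, take $f$ from Theorem~\ref{existence} and apply Theorem~\ref{key} to $f$ and $f\circ h$, where $h$ is any homeomorphism of $X$.

By \cite{HO}, a homogeneous plane continuum is chainable or circle-like. So the first part of Theorem~\ref{homog} follows from Theorem~\ref{all}. Now let $X\subset\R^2$ be a pseudo-arc or a circle of pseudo-arcs. Call $x\in X$ \textit{accessible} if some arc in the plane meets $X$ only in $x$. A point of $X$ nearest to a point outside $X$ is accessible. On the other hand $X$ contains a pseudo-arc, and Mazurkiewicz \cite{Maz} proved that the accessible points of an indecomposable plane continuum form a first category subset of it. Hence $X$ also has inaccessible points. Homeomorphisms of the pair $(\R^2,X)$ preserve accessibility, so $X$ is not homogeneously embedded. Neither continuum embeds in $\R$.
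\end{proof}

We now collect some elementary lemmas. The first is standard.

\begin{lemma}\label{factor}
Let $c_0:X\to\Lambda$ be continuous and let $\sigma>0$. There is $\delta>0$ such that for every $\delta$-map $c:X\to\Lambda$ some smooth $q:\Lambda\to\Lambda$ satisfies $d(q\circ c,c_0)<\sigma$.
\end{lemma}

\begin{proof}
Assume $\sigma<1/4$. Choose $\delta$ so that $c_0$ varies by less than $\sigma/2$ on sets of diameter less than $\delta$. Given $c$, compactness yields $\rho>0$ such that preimages under $c$ of intervals of length $3\rho$ have diameter less than $\delta$. Subdivide $\Lambda$ with mesh at most $\rho$. At a vertex $t$ within $\rho$ of $c(X)$ put $q(t)=c_0(x)$, where $d(c(x),t)\le\rho$. Define $q$ arbitrarily at the other vertices, interpolate along shortest arcs, and smooth the result.
\end{proof}

Write $[X,\T]$ for the group of homotopy classes of maps $X\to\T$. For a continuum $X\subset\R^2$, the theorem of Borsuk and Eilenberg says that this group is free abelian. A basis is given by the angular coordinates about one point in each bounded component of $\R^2\setminus X$.

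\begin{lemma}\label{circlelike}
Let $X\subset\R^2$ be a circle-like continuum. If $X$ does not separate the plane, then it is chainable. Otherwise $[X,\T]$ is infinite cyclic, and for small $\delta$ every $\delta$-map $X\to\T$ represents a generator.
\end{lemma}

\begin{proof}
In the first case every map $X\to\T$ lifts to $\R$, and a lift of an $\eps$-map is an $\eps$-map. In the second case, Lemma~\ref{factor} shows that any two given classes are multiples of the class of any $\delta$-map, once $\delta$ is small. Hence the rank is one. Applying this to a generator gives the last claim.
\end{proof}

The next lemma says that an approximation can be rewritten in terms of any sufficiently fine map $c$.

\begin{lemma}\label{refine}
Let $c_0:X\to\Lambda$ be continuous and let $\beta_0:\Lambda\to\R^2$ be a smooth embedding. If $\Lambda=\T$, assume that $[X,\T]$ is infinite cyclic and generated by the class of $c_0$. For every $\eps>0$ there is $\delta>0$ such that for every $\delta$-map $c:X\to\Lambda$ some smooth embedding $\beta:\Lambda\to\R^2$ satisfies $|\beta\circ c-\beta_0\circ c_0|<\eps$.
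\end{lemma}

\begin{proof}
By Lemma~\ref{factor} we can find $q$ such that $q\circ c$ is homotopic to $c_0$ and $|\beta_0\circ q\circ c-\beta_0\circ c_0|<\eps$. If $\Lambda=\T$, then $q$ has degree $\pm1$, and after reversing the parameter we may assume that the degree is $1$. In both cases there is then a smooth $y:\Lambda\to\R$ with $t=q(t)+y(t)$, read modulo $1$ on $\T$. Let $n$ be a unit normal field along $\beta_0$ and put
\[\beta(t)=\beta_0(q(t))+\kappa\,y(t)\,n(q(t))\]
with $\kappa>0$ small. In tubular coordinates around $\beta_0$ this point is $(q(t),\kappa y(t))$, from which $t$ is recovered smoothly. So $\beta$ is a smooth embedding, and it tends uniformly to $\beta_0\circ q$ as $\kappa\to0$.
\end{proof}

Finally we record the usual proof of isotopy extension, with an estimate. We call the last coordinate of a point of $\R^2\times\R$ its \textit{level}.

\begin{lemma}\label{flow}
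Let $F_\tau$, $0\le\tau\le1$, be a piecewise smooth path of diffeomorphisms of $\R^3$ onto a fixed open subset of $\R^3$, and let $s_\tau$ be the level of $F_\tau$. Let $K$ be compact and let $K'$ be a compact neighbourhood of $K$. Then there is a diffeomorphism $\Psi$ of $\R^3$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Psi\circ F_0=F_1$ on $K$;
\item $\Psi$ is the identity outside $\bigcup_\tau F_\tau(K')$;
\item $\Psi$ changes the level of each point by at most $\int_0^1\sup_{K'}|\partial_\tau s_\tau|\,d\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta:\R^3\to[0,1]$ be smooth, equal to $1$ on $K$ and supported in $K'$. Extend the time-dependent vector field $(\zeta\,\partial_\tau F_\tau)\circ F_\tau^{-1}$ by zero, and let $\Psi$ be its time-one map.
\end{proof}

\section{Proving Theorem \ref{key}}\label{tubes}

\subsection{A common parameter for the two embeddings}

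We first arrange that both choices of $\Lambda$ can be treated with the same formulas.

Suppose that $\Lambda=\T$. Then $X$ is circle-like and Lemma~\ref{circlelike} applies. Isometries of the plane extend to $\R^3$. So we may assume that the origin lies in the bounded complementary domain of both $f(X)$ and $g(X)$, and that the angular coordinates of $f$ and $g$ are homotopic.

Identify $\R^2\setminus\{0\}$ with the cylinder $\R^2/\Z e$, where $e=(0,1)$, by means of the exponential map. Replace $X$ by the infinite cyclic cover defined by the angular coordinate, and replace $f$ and $g$ by lifts to $\R^2$. The group $\Z$ acts on this cover, and it acts
\begin{itemize}
\item on the line by $t\mapsto t+1$ and on the plane by $p\mapsto p+e$;
\item on the ambient space by $(p,z)\mapsto(p+e,z)$;
\item on a second copy of $\R^2\times\R$, the \textit{model space}, by $(w,t)\mapsto(w,t+1)$.
\end{itemize}
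In this case all maps between these spaces are required to commute with the actions, and ``compact'' means compact modulo $\Z$. Lemma~\ref{flow} remains valid with an invariant function $\zeta$. It is enough to construct an equivariant homeomorphism $H$ with compact support and $H\circ f=g$. Such a map descends to the complement of the vertical axis in $\R^3$ and extends over the axis by the identity.

If $\Lambda=[0,1]$, no change is made and there are no group actions.

\begin{lemma}\label{common}
For every $\eps>0$ there are a continuous map $c:X\to\R$, smooth maps $\alpha,\beta:\R\to\R^2$, and a smooth isotopy $\Phi_\tau$ of the plane with $\Phi_0=\id$, such that
\[|\alpha\circ c-f|<\eps,\qquad|\beta\circ c-g|<\eps,\]
and $\Phi_1\circ\alpha=\beta$ on a neighbourhood of $c(X)$.
\end{lemma}

\begin{proof}
Let $\Lambda=[0,1]$. Choose an approximation $\beta_0\circ c_0$ of $g$ within $\eps/2$. Then choose an approximation $\alpha\circ c$ of $f$ so close that Lemma~\ref{refine} applies to $c$ with error $\eps/2$. This gives $\beta$. Perturb $c$ slightly so that $c(X)\subset(0,1)$. Any two smooth embeddings of $[0,1]$ in the plane are ambient isotopic, which gives $\Phi_\tau$. Extend $\alpha$ and $\beta$ smoothly to $\R$.

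Let $\Lambda=\T$, and work for the moment before passing to the covers. Let $\alpha\circ c$ be a close approximation of $f$ or $g$. Its angular coordinate generates $[X,\T]$. Hence $c$ is onto, $\alpha$ misses the origin and winds $\pm1$ times around it, and $c$ represents a generator. So Lemma~\ref{refine} applies and gives $c,\alpha,\beta$ as before. Reversing the parameter if necessary, we may assume that $\alpha$ has winding number $1$. Then so does $\beta$, because the angular coordinates of $f$ and $g$ are homotopic. Two such curves are ambient isotopic in the cylinder.

Now pass to the covers. Since the original space $X$ is connected, we can choose the lifts of $\alpha$ and $\beta$ so that the two inequalities persist. The lifted isotopy takes $\alpha$ to $\beta+ke$ for some integer $k$, and we replace $\Phi_\tau$ by $\Phi_\tau-\tau ke$.
\end{proof}

\subsection{Construction of the tubes}

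Given a smooth curve $\gamma:\R\to\R^2$, a smooth function $h:\R^2\to\R$ and numbers $r,\eta>0$, define a map from the ambient space to the model space by
\[\Theta[\gamma,h,r,\eta](p,z)=\Big(\frac{p-\gamma(t)}{r},\,t\Big),\qquad t=h(p)+\frac z\eta.\]
It is a diffeomorphism for every choice of the data. Its inverse is
\[(w,t)\mapsto\big(p,\,\eta(t-h(p))\big),\qquad p=\gamma(t)+rw.\]

Let $D$ be the closed unit disc and fix $r>0$. We make the following choices, in order. First take $c,\alpha,\beta,\Phi_\tau$ from Lemma~\ref{common} with $\eps=r/4$. Next choose $\delta>0$ so small that, with $I=\{t:\dist(t,c(X))\le\delta\}$, we have $\Phi_1\circ\alpha=\beta$ on $I$ and
\begin{align}
&|\alpha(t)-f(x)|<r/2,\quad|\beta(t)-g(x)|<r/2&&\text{if }|t-c(x)|\le\delta,\label{near}\\
&|\alpha(t)-\alpha(t')|<r,\quad|\beta(t)-\beta(t')|<r&&\text{if }t,t'\in I,\ |t-t'|\le\delta.\label{osc}
\end{align}
Then use the Tietze theorem and smoothing to find smooth $u,v:\R^2\to\R$ with
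\begin{equation}\label{height}
|u\circ f-c|<\delta/8,\qquad|v\circ g-c|<\delta/8.
\end{equation}
(When $\Lambda=\T$, extend the invariant function obtained by subtracting the second coordinate of the plane.) Finally choose $\eta>0$ and put
\[A=\Theta[\alpha,u,r,\eta],\quad B=\Theta[\beta,v,r,\eta],\quad S=A^{-1}(D\times I),\quad T=B^{-1}(D\times I).\]
We require $\eta$ to be so small that $S$ and $T$ lie in the slab $|z|\le r$. Any smaller $\eta$ will also do.

\begin{definition}[Pairs of tubes]
We call $(S,T)$, together with the data above, a \textit{pair of tubes of radius $r$}. The \textit{position} of a point $y\in S$ is the level of $A(y)$, and the position of $y\in T$ is the level of $B(y)$.
\end{definition}

\begin{lemma}\label{small}
For every $x\in X$ we have $f(x)\in S$ and $g(x)\in T$, and the positions of these points differ by less than $\delta$. Two points of the same tube whose positions differ by at most $\delta$ are at distance at most $5r$.
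\end{lemma}

\begin{proof}
The level of $A(f(x))$ is $t=u(f(x))$. By \eqref{height} it is within $\delta/8$ of $c(x)$. So $t\in I$, and $|f(x)-\alpha(t)|<r/2$ by \eqref{near}. The same applies to $g(x)$. For the last claim, the horizontal distance is at most $3r$ by \eqref{osc}, and the vertical distance is at most $2r$.
\end{proof}

\subsection{Matching the tubes}

The next lemma is the main step. Data with subscript $0$ belong to the coarser pair of tubes.

\begin{lemma}\label{match}
Let $(S_0,T_0)$ be a pair of tubes. For every sufficiently small $r$ there are a pair of tubes $(S,T)$ of radius $r$, with $S\subset S_0$ and $T\subset T_0$, and a diffeomorphism $\Psi$ of the model space such that
\begin{enumerate}[label=(\roman*)]
\item $\Psi\circ A_0\circ A^{-1}=B_0\circ B^{-1}$ on $D\times I$;
\item $\Psi$ has compact support in the interior of $D\times I_0$;
\item $\Psi$ changes the level of each point by less than $\delta_0$.
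\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\ge1$ bound the gradient of $u_0$ on the $1$-neighbourhood of $f(X)$ and the gradient of $v_0$ on the $1$-neighbourhood of $g(X)$. Let
\begin{equation}\label{radius}
r<\min\Big\{\frac12,\ \frac{r_0}{6},\ \frac{\delta_0}{16L}\Big\},
\end{equation}
and make all the choices for a pair of tubes of radius $r$ except that of $\eta$. Put $\kappa=\eta/\eta_0$. This number will be chosen last.

To a quintuple $(\gamma_0,h_0,\gamma,h,\rho)$, consisting of two smooth curves, two smooth functions and a number $\rho>0$, associate the map
\[E=\Theta[\gamma_0,h_0,r_0,\eta_0]\circ\Theta[\gamma,h,\rho,\eta]^{-1}.\]
It is a diffeomorphism of the model space, given by
\begin{equation}\label{formula}
E(w,t)=\Big(\frac{p-\gamma_0(s)}{r_0},\,s\Big),\qquad p=\gamma(t)+\rho w,\qquad s=h_0(p)+\kappa(t-h(p)).
\end{equation}
The quintuple $(\alpha_0,u_0,\alpha,u,r)$ gives $A_0\circ A^{-1}$, and $(\beta_0,v_0,\beta,v,r)$ gives $B_0\circ B^{-1}$.

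\medskip\noindent\textbf{The two ends.}
Let $(w,t)\in D\times I$ and choose $x$ with $|t-c(x)|\le\delta$. For the first quintuple, \eqref{near} gives $|p-f(x)|<3r/2$. By \eqref{height} for the coarser pair and by \eqref{radius},
\begin{equation}\label{start}
|s-c_0(x)|\le\tfrac32Lr+\tfrac18\delta_0+O(\kappa)<\tfrac14\delta_0
\end{equation}
for small $\kappa$. Now \eqref{near} for the coarser pair gives
\[|p-\alpha_0(s)|<\tfrac32r+\tfrac12r_0<\tfrac34r_0.\]
The same estimates hold for the second quintuple. So both maps send $D\times I$ into $\frac34D\times I_0$. In particular $S\subset S_0$ and $T\subset T_0$.

\medskip\noindent\textbf{A path between them.}
Fix a small $\rho_*\in(0,r)$. We join the two quintuples in four steps, leaving unchanged any entries that are not mentioned.
\begin{enumerate}[label=(\arabic*)]
\item Decrease $\rho$ linearly from $r$ to $\rho_*$.
\item For $0\le\tau\le1$ take $(h_0,\gamma,h)=(u_0\circ\Phi_\tau^{-1},\ \Phi_\tau\circ\alpha,\ u\circ\Phi_\tau^{-1})$.
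\item Move $(\gamma_0,h_0,\gamma,h)$ linearly to $(\beta_0,v_0,\beta,v)$. During this step $\gamma=\beta$ on $I$.
\item Increase $\rho$ linearly from $\rho_*$ to $r$.
\end{enumerate}
This gives a piecewise smooth path $E_\tau$ of diffeomorphisms from $A_0\circ A^{-1}$ to $B_0\circ B^{-1}$. Let $s_\tau$ be the level of $E_\tau$. We estimate
\[\ell=\int\sup_{D\times I}|\partial_\tau s_\tau|\,d\tau.\]
The path of quintuples does not depend on $\kappa$. So the term $\kappa(t-h(p))$ in \eqref{formula} contributes $O(\kappa)$ to $\ell$, and it remains to consider $h_0(p)$.

Steps (1) and (4) each contribute at most $Lr$. In step (2),
\[h_0(p)=u_0\big(\Phi_\tau^{-1}(\Phi_\tau(\alpha(t))+\rho_*w)\big).\]
This is a smooth function of all its variables, and it is independent of $\tau$ when $\rho_*=0$. So step (2) contributes $O(\rho_*)$. Step (3) contributes at most
\[\sup_{t\in I}|u_0(\alpha(t))-v_0(\beta(t))|+O(\rho_*).\]
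For $t\in I$ choose $x$ with $|t-c(x)|\le\delta$. By \eqref{near}, and by \eqref{height} for the coarser pair,
\[|u_0(\alpha(t))-v_0(\beta(t))|\le Lr+|u_0(f(x))-v_0(g(x))|\le Lr+\tfrac14\delta_0.\]
By \eqref{radius} we have $3Lr+\frac14\delta_0<\frac7{16}\delta_0$. Choosing first $\rho_*$ and then $\eta$ small enough, we obtain
\begin{equation}\label{length}
\ell<\tfrac12\delta_0.
\end{equation}
Together with \eqref{start}, this shows that on $D\times I$ every $s_\tau$ stays within $\frac34\delta_0$ of $c_0(X)$.

\medskip\noindent\textbf{Keeping the path in the coarser tube.}
The sets $E_\tau(D\times I)$ may leave $D\times I_0$ sideways. Let $\chi:\R^2\to\interior D$ be a diffeomorphism that is the identity on $\frac34D$, and put $F_\tau=(\chi\times\id)\circ E_\tau$. This changes neither the levels nor the restrictions of the two end maps to $D\times I$.

Choose a compact neighbourhood $K'$ of $K=D\times I$ so small that \eqref{length} holds with the supremum taken over $K'$, and that all the sets $F_\tau(K')$ lie in the interior of $D\times I_0$. Lemma~\ref{flow} now gives $\Psi$.
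\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma~\ref{match} there are nested pairs of tubes $(S_k,T_k)$, $k\ge1$, of radii $r_k\le2^{-k}$, and diffeomorphisms $\Psi_k$ matching the $(k+1)$st pair inside the $k$th. We construct compactly supported diffeomorphisms $H_k$ of the ambient space with
\begin{equation}\label{induct}
H_k=B_k^{-1}\circ A_k\quad\text{on }S_k.
\end{equation}

Moving $(\alpha_1,u_1)$ linearly to $(\beta_1,v_1)$ gives a path of diffeomorphisms from $A_1^{-1}$ to $B_1^{-1}$. Lemma~\ref{flow} with $K=D\times I_1$ then yields $H_1$. Given $H_k$, put
\[H_{k+1}=\begin{cases}B_k^{-1}\circ\Psi_k\circ A_k&\text{on }S_k,\\ H_k&\text{elsewhere}.\end{cases}\]
This is a diffeomorphism by \eqref{induct} and Lemma~\ref{match}(ii). By Lemma~\ref{match}(i) it satisfies \eqref{induct} for $k+1$.

For $y\in S_k$, the points $H_k(y)$ and $H_{k+1}(y)$ lie in $T_k$ and their positions differ by less than $\delta_k$. The same holds for the inverses, with the roles of the tubes exchanged. Hence Lemma~\ref{small} gives
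\[|H_{k+1}-H_k|\le5r_k,\qquad|H_{k+1}^{-1}-H_k^{-1}|\le5r_k.\]
So both sequences converge uniformly. All the maps are supported in one compact set, and the two limits are continuous and inverse to each other. Thus $H=\lim H_k$ is a compactly supported homeomorphism.

Finally let $x\in X$. By \eqref{induct}, the position of $H_k(f(x))$ in $T_k$ equals that of $f(x)$ in $S_k$. So $|H_k(f(x))-g(x)|\le5r_k$ by Lemma~\ref{small}, and therefore $H(f(x))=g(x)$.
\end{proof}

\section{Proving Theorem \ref{automatic}}\label{folds}

In this section $X$ is a hereditarily indecomposable continuum. We use the following theorem of Krasinkiewicz and Minc \cite{KM}. If $P,Q\subset X$ are disjoint closed sets with open neighbourhoods $U$ and $V$, then $X$ is the union of closed sets $X_1,X_2,X_3$ with
\begin{equation}\label{crooked}
P\subset X_1,\quad Q\subset X_3,\quad X_1\cap X_3=\emptyset,\quad X_1\cap X_2\subset V,\quad X_2\cap X_3\subset U.
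\end{equation}

Call a continuous map $p:\Lambda\to\Lambda$ \textit{liftable} if for every continuous $c:X\to\Lambda$ and every $\eps>0$ there is a continuous $c':X\to\Lambda$ with $d(p\circ c',c)<\eps$. Homeomorphisms are liftable, and so are compositions and uniform limits of liftable maps. If $p\circ q$ is liftable, then so is $p$.

Lifting through folds is a well-known tool, see \cite{OT,HO}. We include a proof in order to cover the circle as well as the interval.

\begin{lemma}\label{lift}
Every map of $[0,1]$ that fixes both endpoints is liftable, and so is every map of $\T$ of degree one.
\end{lemma}

\begin{proof}
Let $[a,b]\subset\Lambda$ be an arc. A \textit{simple fold} over $[a,b]$ is obtained by replacing $[a,b]$ with three consecutive copies of itself, which are mapped onto $[a,b]$ forwards, backwards and forwards. The rest of $\Lambda$ is mapped identically.

Simple folds are liftable. Indeed, let $c$ be given and let $\eps$ be small. Let $\psi:[a,b]\to[a,b]$ be $\eps$-close to the identity, equal to $a$ near $a$ and equal to $b$ near $b$. Apply \eqref{crooked} with $P=c^{-1}(a)$ and $Q=c^{-1}(b)$. Take $U$ and $V$ so small that on $Y=c^{-1}[a,b]$ the map $\psi\circ c$ equals $a$ on $U$ and $b$ on $V$. For $x\in X_i\cap Y$ let $c'(x)$ be the point of the $i$th copy over $\psi(c(x))$. For $x\notin Y$ let $c'(x)$ be the unique point over $c(x)$. By \eqref{crooked} these definitions agree on the overlaps and fit together along $P$ and $Q$.

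By approximation it suffices to treat piecewise linear maps $p$ with no constant pieces. A \textit{lap} is a maximal arc of monotonicity, and its \textit{length} is the length of its image, measured in $\R$ after lifting. Suppose that a lap lies between two distinct laps that are at least as long. Then $p$ is the composition of a simple fold, applied first, and a map of the same kind with two fewer laps.

On $[0,1]$ the first lap is at least as long as the second, and the last is at least as long as the one before it. So if $p$ is not a homeomorphism, a shortest lap can be chosen in the interior, and induction finishes the proof.

On $\T$ the same reduction applies as long as there are at least four laps. It remains to treat a map $p_L$ with two laps, of lengths $L+1$ and $L$. This map is determined by $L$ up to a rotation and a change of parameter. For $L<1$ it is a simple fold.

Suppose that $p_L$ is liftable and $L<L'<L+1$. Precompose $p_L$ with a simple fold over the final part, of length $L'$, of its increasing lap. The result is liftable. Up to a constant, its lift to $\R$ has the successive turning values
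\[\dots,\ L+1,\ \ L+1-L',\ \ L+1,\ \ 1,\ \ L+2,\ \ L+2-L',\ \dots\]
Since $L+1-L'<1$, the part between the values $L+1-L'$ and $L+2$ stays in the interval $[L+1-L',L+2]$. So the map factors as $p_{L'}\circ q$, and $p_{L'}$ is liftable. By induction every $p_L$ is liftable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{automatic}]
Let $X\subset\R^2$ be a pseudo-arc, with $\Lambda=[0,1]$, or a pseudo-circle, with $\Lambda=\T$. Fix $\eps>0$ and choose an $\eps$-map $c$ of $X$ onto $\Lambda$.

In the first case extend $c$ to a map $\bar c:\R^2\to[0,1]$. In the second case place the origin in the bounded complementary domain of $X$. By Lemma~\ref{circlelike} we can choose $c$ homotopic to the angular coordinate. It then extends to a map $\bar c:\R^2\setminus\{0\}\to\T$ homotopic to the angular coordinate.

By compactness there is $\sigma>0$ such that $d(c(x),c(x'))<2\sigma$ implies $|x-x'|<\eps$. Let $W$ be the set of points $y$ in the domain of $\bar c$ for which some $x'\in X$ satisfies
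\[|y-x'|<\eps\quad\text{and}\quad d(\bar c(y),c(x'))<\sigma.\]
This is an open neighbourhood of $X$. In the first case $W$ contains a polygonal arc $\alpha$ from a point of $c^{-1}(0)$ to a point of $c^{-1}(1)$. In the second case $X$ separates the origin from infinity, so $W$ contains a polygonal simple closed curve $\alpha$ that winds once around the origin.

In both cases $\bar c\circ\alpha$ is liftable by Lemma~\ref{lift}. Choose $c':X\to\Lambda$ with $d(\bar c\circ\alpha\circ c',c)<\sigma$. Given $x\in X$, put $y=\alpha(c'(x))\in W$ and take $x'$ as above. Then $d(c(x),c(x'))<2\sigma$, and so
\[|\alpha(c'(x))-x|\le|y-x'|+|x'-x|<2\eps.\qedhere\]
\end{proof}

\section{Approximable embeddings of chainable and circle-like spaces}\label{exist}

For continua, Theorem~\ref{existence} is implicit in Bing's constructions of plane embeddings \cite{Bing51b,Bing62}. Lemma~\ref{refine} gives a short proof.

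\begin{proof}[Proof of Theorem \ref{existence}]
Suppose first that the components of $X$ are chainable, and put $\Lambda=[0,1]$. An $\eps$-map on a component extends to an $\eps$-map on a clopen neighbourhood of that component. Partition $X$ into finitely many clopen sets carrying such maps, and send these sets into disjoint intervals. Thus $X$ has $\eps$-maps into $\Lambda$ for every $\eps$.

By Lemma~\ref{circlelike}, the only other case is that of a circle-like continuum with $[X,\T]$ infinite cyclic. Then put $\Lambda=\T$.

Let $\mathcal S$ be the set of maps $\alpha\circ c$, where $\alpha:\Lambda\to\R^2$ is a smooth embedding and $c:X\to\Lambda$ is continuous. If $\Lambda=\T$, we require $c$ to represent a generator. Let $\overline{\mathcal S}$ be the closure of $\mathcal S$ in the uniform metric. It is a nonempty complete metric space. For every $\eps$ the $\eps$-maps are open in $\overline{\mathcal S}$, and they are dense by Lemmas~\ref{circlelike} and~\ref{refine}. By Baire's theorem $\overline{\mathcal S}$ contains an embedding $f$. If $\Lambda=\T$, then $f(X)$ separates the plane because $[X,\T]\ne0$. So $f$ is $\Lambda$-approximable.
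\end{proof}

\begin{remark}
Theorem~\ref{key} also shows that the conclusion of Theorem~\ref{main} holds for every compact set $X\subset\R^2$ whose components are arcs or points. Indeed, each component has a clopen neighbourhood in $X$ that can be mapped onto it by a map close to the identity. Finitely many of these neighbourhoods cover $X$, and finitely many disjoint arcs and points in the plane lie on one arc. So every plane embedding of $X$ is $[0,1]$-approximable.

We do not know whether every plane embedding of a chainable continuum, or of the circle of pseudo-arcs, is approximable. A positive answer would extend Theorem~\ref{main} to these continua.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC} A. Anu\v{s}i\'c, H. Bruin and J. \v{C}in\v{c}, \textit{Planar embeddings of chainable continua}, arXiv:1806.05225.

\bibitem{BM} M. Barge and J. Martin, \textit{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

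\bibitem{Bing48} R. H. Bing, \textit{A homogeneous indecomposable plane continuum}, Duke Math. J. \textbf{15} (1948), 729--742.

\bibitem{Bing51a} R. H. Bing, \textit{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{Bing51b} R. H. Bing, \textit{Snake-like continua}, Duke Math. J. \textbf{18} (1951), 653--663.

\bibitem{Bing62} R. H. Bing, \textit{Embedding circle-like continua in the plane}, Canad. J. Math. \textbf{14} (1962), 113--128.

\bibitem{BJ} R. H. Bing and F. B. Jones, \textit{Another homogeneous plane continuum}, Trans. Amer. Math. Soc. \textbf{90} (1959), 171--192.

\bibitem{Brechner} B. L. Brechner, \textit{On stable homeomorphisms and imbeddings of the pseudo arc}, Illinois J. Math. \textbf{22} (1978), 630--661.

\bibitem{HO} L. C. Hoehn and L. G. Oversteegen, \textit{A complete classification of homogeneous plane continua}, Acta Math. \textbf{216} (2016), 177--216.

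\bibitem{Klee} V. L. Klee, \textit{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{KM} J. Krasinkiewicz and P. Minc, \textit{Mappings onto indecomposable continua}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 675--680.

\bibitem{Lewis81} W. Lewis, \textit{Embeddings of the pseudo-arc in $E^2$}, Pacific J. Math. \textbf{93} (1981), 115--120.

\bibitem{Lewis99} W. Lewis, \textit{The pseudo-arc}, Bol. Soc. Mat. Mexicana (3) \textbf{5} (1999), 25--77.

\bibitem{Mason} W. K. Mason, \textit{Homeomorphic continuous curves in $2$-space are isotopic in $3$-space}, Trans. Amer. Math. Soc. \textbf{142} (1969), 269--290.

\bibitem{Maz} S. Mazurkiewicz, \textit{Sur les points accessibles des continus ind\'ecomposables}, Fund. Math. \textbf{14} (1929), 107--115.

\bibitem{Mis} M. Misiurewicz, \textit{Embedding inverse limits of interval maps as attractors}, Fund. Math. \textbf{125} (1985), 23--40.

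\bibitem{OT} L. G. Oversteegen and E. D. Tymchatyn, \textit{On hereditarily indecomposable compacta}, in: Geometric and Algebraic Topology, Banach Center Publ. \textbf{18}, PWN, Warsaw, 1986, 407--417.

\end{thebibliography}

\end{document}
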